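\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\JJ}{\mathcal J}
\newcommand{\iv}[1]{{\mathopen]#1\mathclose[}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\begin{document}
\title{The full Keller--Segel model on arbitrary bounded domains:\\
uniqueness and the sharp threshold for local existence}
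\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how rough a domain may be if the full quasilinear Keller--Segel system is to be locally
well-posed in the class of bounded weak solutions. Uniqueness and continuous dependence hold on every
bounded open set $\Omega\subset\R^d$, in every dimension and for all bounded initial values. Local
existence holds as soon as $W^{1,2}(\Omega)$ embeds into the Zygmund space $L^2(\log L)^a$ for some
$a>3/2$, under a mild continuity condition on the initial attractant alone. This covers all Lipschitz,
John and H\"older domains, and also domains whose heat semigroup is not analytic on $L^1$. The range of
$a$ is optimal: existence fails on a planar domain with $a=3/2$. For every $a<3/2$ it fails even for
Keller and Segel's own reaction terms, with uniformly continuous nonnegative data.
\end{abstract}

\section{Introduction}
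Let $\Omega\subset\R^d$ be a bounded open set and $J=\iv{0,T}$. We study the following system for
$U=(u,v,p,w)$ on $J\times\Omega$:
\begin{align}
 u'-\dive\bigl(\kappa(u,v)\nabla u+\sigma(u,v)\nabla v\bigr)&=R_1(U),\label{e-u}\\
 v'-k_v\Delta v&=R_2(U),\label{e-v}\\
 p'-k_p\Delta p&=R_3(U),\\
 w'-k_w\Delta w&=R_4(U),\label{e-w}
\end{align}
with no-flux boundary conditions and $U(0)=U_0=(u_0,v_0,p_0,w_0)$. The \emph{full Keller--Segel model}
\cite{KS} is the case
\begin{equation}\label{e-orig}
\begin{aligned}
 R_1&=0, & R_2&=-r_1vp+r_{-1}w+uf(v),\\
 R_3&=-r_1vp+(r_{-1}+r_2)w+ug(v,p),\quad & R_4&=r_1vp-(r_{-1}+r_2)w .
\end{aligned}
\end{equation}
Horstmann, Meinlschmidt and Rehberg \cite[Thm.~4.3]{HMR} proved that \eqref{e-u}--\eqref{e-w} has a
unique local solution if $d\in\{2,3\}$, $\Omega$ is a Lipschitz domain, and
\begin{equation}\label{e-iso}
 -\Delta+1\colon W^{1,q}(\Omega)\to\bigl(W^{1,q'}(\Omega)\bigr)'\quad\text{is an isomorphism for some }q>d .
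\end{equation}
Their four initial values lie in subspaces of $W^{1,q}(\Omega)$. The weak form of the system, however,
makes sense on any open set, so one may ask whether a hypothesis on $\Omega$ is needed at all. For
bounded weak solutions we give the following answer.
\begin{enumerate}[a)]
\item Uniqueness, continuous dependence and the preservation of positivity need no regularity of
 $\Omega$ or of the bounded initial values (Theorem~\ref{t-unique}).
\item A local solution exists, in every dimension, if
 $W^{1,2}(\Omega)\hookrightarrow L^2(\log L)^a(\Omega)$ for some $a>3/2$ (Theorem~\ref{t-exist}).
 Here $u_0,p_0,w_0$ are merely bounded. If $\Omega$ admits any Sobolev embedding, $v_0$ may be any
 H\"older continuous function.
\item Statement b) is false for $a=3/2$, and hence for every $a\le3/2$ (Theorem~\ref{t-sharp}).
\end{enumerate}

\subsection{Biological background}
In \eqref{e-orig}, amoebae of density $u$ secrete an attractant $v$ and an enzyme $p$, which degrades the
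attractant by way of a complex $w$. The cells move up the gradient of $v$ where $\sigma<0$. The standard
choice is $\kappa=1$, $\sigma=-u$. In our counterexample for this choice the habitat is a rapidly
narrowing channel, and arbitrarily high cell densities build up in arbitrarily short time.

\subsection{Context and related work}
On smooth domains, local well-posedness follows from Amann's theory \cite{Amann}. Gajewski and Zacharias
\cite{GZ} treated the two-equation model on piecewise smooth planar domains. The closest work to ours is
\cite{HMR}. Later results in nonsmooth settings concern convex domains \cite{HKS}, the coupling with the
Navier--Stokes equations on Lipschitz domains \cite{HKMT}, and quasilinear systems that include
multi-species chemotaxis \cite{Mein}. Uniqueness for general coefficients was proved on smooth domains
by Fuest \cite[Lemma~A.1]{Fuest} in a $W^{1,q}$ setting with $q>\max\{2,d\}$, and by Chen, Du and
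J\"ungel \cite{CDJ} for bounded weak solutions with bounded $\nabla v$. The latter authors also allow
degenerate diffusion, which we do not. Carrillo, Lisini and Mainini \cite{CLM} obtained uniqueness of
bounded solutions for models with a gradient flow structure. We know of no earlier example in which
local existence fails because of the domain.

Several of our tools are borrowed. The uniqueness proof combines a regularised $L^1$ estimate, familiar
from scalar equations \cite{Otto}, with a logarithmic Gronwall argument as in Yudovich's theorem
\cite{Yud}. Our changes of the unknown generalise the well-known substitution $u\mapsto u\e^{-v}$, see
e.g.\ \cite{CPZ}. The $L^\infty$ bound comes from a Moser--Alikakos iteration \cite{Ali}, run with a
logarithmic Sobolev inequality in the spirit of \cite[Ch.~2]{Davies}. That the Neumann Laplacian of a
thin horn behaves like a one-dimensional operator with drift is known from spectral theory
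\cite{DS,Kunst}, and the device of rolling up a horn into a bounded domain appears in \cite{Simon}.

\subsection{Outline and strategy}
On our domains no estimate for $\nabla v$ in $L^q$, $q>d$, is available, and we use only weighted $L^2$
norms of gradients. For uniqueness we measure the difference of two cell densities by
$\int\sqrt{(u-\tilde u)^2+W^2}$, where $W$ solves a heat equation and dominates $|v-\tilde v|$. All
error terms are then controlled by entropy dissipation, at the cost of one logarithm.

For existence we cut off the nonlinearities. The resulting system is solvable on every $\Omega$, and
the task is to show that $u$ does not reach the cut-off instantly. A change of the unknown turns the
cross-diffusion term into a source of the size of $\Delta v$. On every open set, $t\Delta\e^{t\Delta}$
maps bounded functions to functions with Gaussian tails. Playing this square root of a logarithm against
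the embedding into $L^2(\log L)^a$ produces the exponent $3/2$.

Sections~\ref{s-not} and~\ref{s-pre} contain notation and auxiliary estimates. The theorems are stated in
Section~\ref{s-main} and proved in Sections~\ref{s-unique}--\ref{s-sharp}. Section~\ref{s-conc} collects
some remarks.

\section{Notation, assumptions and definitions}\label{s-not}
Throughout, $\Omega\subset\R^d$ is nonempty, open and bounded, and $d\ge1$. Function spaces are real.
Spaces and integrals refer to $\Omega$ unless stated otherwise, and $\|\cdot\|_r$ is the norm of $L^r$.
We write $C(\overline\Omega)$ for the uniformly continuous functions. As in \cite{HMR}, a \emph{Lipschitz
domain} is one whose boundary can be locally flattened by bi-Lipschitz maps. The letters $c,C$ denote
positive constants that may change from line to line.

Let $W^{-1,2}_\bullet$ be the dual of $W^{1,2}$. For a square integrable vector field $F$ we define
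$\dive F\in W^{-1,2}_\bullet$ by $\langle\dive F,\varphi\rangle=-\int F\cdot\nabla\varphi$. This encodes
the no-flux condition. We put $\Delta=\dive\nabla$ and denote by $P_t=\e^{t\Delta}$ the Neumann heat
semigroup. It is self-adjoint on $L^2$, positive, contractive on every $L^r$, and $P_t1=1$
\cite[Ch.~4]{Ouh}. Our solution space is
\[
 \WW(J)=L^\infty(J\times\Omega)\cap L^2(J;W^{1,2})\cap W^{1,2}(J;W^{-1,2}_\bullet)\subset C(\overline J;L^2).
\]
For $0<\theta<1$ let $\CC^\theta$ be the Banach space of all $f\in L^\infty$ with
\[
 \|f\|_{\CC^\theta}=\|f\|_\infty+\sup_{t>0}t^{-\theta}\|P_tf-f\|_\infty<\infty .
\]
We often use the averages $f_h=\frac1h\int_0^hP_sf\dd s$, which satisfy $\Delta f_h=(P_hf-f)/h$.

\subsection{Assumptions}
The following assumption is always in force.
\begin{assu}
The functions $\kappa,\sigma$ belong to $C^2(\R^2)$, and $\kappa>0$. The map
$R=(R_1,\dots,R_4)\colon\R^4\to\R^4$ is locally Lipschitz, and $k_v,k_p,k_w>0$.
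\end{assu}

\begin{definition}
Let $a>1$. We say that $\Omega$ satisfies $(E_a)$ if $W^{1,2}\hookrightarrow L^2(\log L)^a$, that is,
\[
 \sup\Bigl\{\int f^2\log^a(\e+|f|)\colon\|f\|_{W^{1,2}}\le1\Bigr\}<\infty .
\]
\end{definition}

\section{Preliminaries: estimates for the heat semigroup}\label{s-pre}
We begin with the standard chain rule, which will be used without further mention.

\begin{lemma}
Let $f\in\WW(J)^n$ take its values in a compact convex set, and let $\Phi$ be of class $C^2$ near that
set. Then $\int\Phi(f)$ is absolutely continuous on $\overline J$, with derivative
$\sum_i\langle f_i',\partial_i\Phi(f)\rangle$.
\end{lemma}
\begin{proof}
The integrated identity holds for the time mollifications $f^\eps$ on each interval $I\Subset J$. These
take values in the same convex set and converge to $f$ in $L^2(I;W^{1,2})$ and in
$W^{1,2}(I;W^{-1,2}_\bullet)$. By dominated convergence,
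$\partial_i\Phi(f^\eps)\to\partial_i\Phi(f)$ in $L^2(I;W^{1,2})$, so we may pass to the limit. The
endpoints are reached by continuity in $L^2$.
\end{proof}

\subsection{Entropy estimates}
By a theorem of Liskevich and Perelmuter (\cite{LP}, see also \cite[Ch.~3]{Ouh}), every symmetric
submarkovian semigroup extends to a holomorphic semigroup of contractions on complex $L^r$,
$1<r<\infty$, in the sector $|\arg z|<\arccos|1-2/r|$. For $r\ge2$ the sine of this angle is
$2\sqrt{r-1}/r\ge r^{-1/2}$. Cauchy's estimate therefore gives, on every $\Omega$,
\begin{equation}\label{e-LP}
 \|t\Delta P_tf\|_r\le\sqrt r\,\|f\|_r\qquad(t>0,\ 2\le r<\infty).
\end{equation}

\begin{lemma}\label{l-ent}
Let $\Omega$ satisfy $(E_a)$. Let $\rho\in W^{1,2}$ be bounded above and below by positive constants, and
put $X=1+\int|\nabla\sqrt\rho|^2\big/\int\rho$. Then, with $C$ independent of $\rho$, $f$ and $t>0$,
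\begin{align}
 \log\int\rho-2\log\int\sqrt\rho&\le CX^{1/a},\label{e-nash}\\
 \int\rho\,|\Delta P_tf|&\le Ct^{-1}X^{\frac1{2a}}\|f\|_\infty\int\rho,\label{e-gauss}\\
 \int\rho\,|\Delta P_tf|&\le Ct^{\theta-1}X^{\frac{1-\theta}{2a}}\|f\|_{\CC^\theta}\int\rho.\label{e-gausstheta}
\end{align}
\end{lemma}
\begin{proof}
We may assume $\int\rho=1$. Applying $(E_a)$ to $\sqrt{\rho/X}$ gives
$\int\rho\log^a(\e+\sqrt{\rho/X})\le CX$. By Jensen's inequality,
\[
 \int\rho\log\rho\le CX^{1/a}+\log X\le CX^{1/a}.
\]
Jensen's inequality also gives $-2\log\int\rho\,\rho^{-1/2}\le\int\rho\log\rho$, and \eqref{e-nash}
follows.

Let $\|f\|_\infty\le1$ and $F=t\Delta P_tf$. By \eqref{e-LP}, $\int F^{2j}\le(2j)^j|\Omega|$ for $j\ge1$.
Since $j!\ge(j/\e)^j$, we obtain $\int\exp(F^2/(4\e))\le2|\Omega|$. The inequality $xy\le x\log x+\e^y$
now yields
\[
 \frac1{4\e}\int\rho F^2\le\int\rho\log\rho+2|\Omega|\le CX^{1/a},
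\]
which implies \eqref{e-gauss}.

Finally let $\|f\|_{\CC^\theta}\le1$. Then $\|\Delta f_h\|_\infty\le h^{\theta-1}$ and
$\|f-f_h\|_\infty\le h^\theta$. Hence $\int\rho|\Delta P_tf|\le h^{\theta-1}+Ct^{-1}X^{1/(2a)}h^\theta$.
The choice $h=tX^{-1/(2a)}$ gives \eqref{e-gausstheta}.
\end{proof}

\subsection{Domains with a Sobolev embedding}
\begin{lemma}\label{l-hold}
Suppose that $W^{1,2}\hookrightarrow L^{r_0}$ for some $r_0>2$. Then $(E_a)$ holds for all $a$, and
$C^\alpha(\overline\Omega)\subset\CC^{\alpha/4}$ for $0<\alpha<1$. Moreover $\|P_tf-f\|_\infty\to0$ as
$t\to0$ for all $f\in C(\overline\Omega)$.
\end{lemma}
\begin{proof}
The first claim is clear. We may assume $r_0=2\nu/(\nu-2)$ with $\nu>2$. The embedding implies
$\|P_t\|_{L^2\to L^\infty}\le Ct^{-\nu/4}$ for $t\le1$ \cite[Section~2.4]{Davies}. By interpolation,
$\|P_t\|_{L^r\to L^\infty}\le Ct^{-1/4}$ for $r=2\nu$. Let $f$ have Lipschitz constant $1$ and put
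$\varphi=P_tf-f$. Then
\[
 \frac{\mathrm d}{\mathrm dt}\int|\varphi|^r
 =-r(r-1)\int|\varphi|^{r-2}\nabla\varphi\cdot(\nabla\varphi+\nabla f)\le C\|\varphi\|_r^{r-2},
\]
so $\|\varphi(t)\|_r\le Ct^{1/2}$ and $\|P_{2t}f-P_tf\|_\infty\le Ct^{1/4}$. Summing over the times
$2^{-j}t$ gives $\|P_tf-f\|_\infty\le Ct^{1/4}$. A function in $C^\alpha(\overline\Omega)$ can be extended
to $\R^d$ and mollified at scale $t^{1/4}$. This gives the second claim, and the third follows by
density.
\end{proof}

\section{Investigation of the model}
\subsection{Formulation of the problem and main results}\label{s-main}
\begin{definition}\label{d-sol}
Let $U_0\in(L^\infty)^4$. A \emph{solution} on $J$ is a function $U\in\WW(J)^4$ with $U(0)=U_0$ which
satisfies \eqref{e-u}--\eqref{e-w} in $W^{-1,2}_\bullet$ for almost all $t\in J$. A \emph{local solution}
is a solution on $\iv{0,T}$ for some $T>0$.
\end{definition}

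Thus solutions are bounded by definition.

\begin{theorem}\label{t-unique}
Let $\Omega$ be any bounded open set.
\begin{enumerate}[i)]
\item For all $M,T>0$ there are $C,\alpha>0$ such that any two solutions $U,\tilde U$ on $J$ which are
 bounded by $M$ satisfy
 \[
  \sup_{t\in J}\|U(t)-\tilde U(t)\|_1\le C\|U_0-\tilde U_0\|_1^\alpha .
 \]
 In particular, there is at most one solution on $J$ for each $U_0\in(L^\infty)^4$.
\item Suppose that $\sigma(0,v)=0$ for $v\ge0$, and that $R_i(U)\ge0$ whenever $U\ge0$ and $U_i=0$. Then
 every solution with $U_0\ge0$ is nonnegative.
\end{enumerate}
\end{theorem}

Consequently, if a local solution exists, all local solutions are restrictions of one function on a
maximal interval $[0,T_{\max}[$.

\begin{theorem}\label{t-exist}
Let $\Omega$ satisfy $(E_a)$ for some $a>3/2$. Let $u_0,p_0,w_0\in L^\infty$, and let
$v_0\in\CC^\theta$ for some $\theta>1/(2a-1)$.
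\begin{enumerate}[i)]
\item If $\|P_t(v_0^2)-v_0^2\|_\infty\to0$ as $t\to0$, then there is a unique local solution.
\item The condition on $v_0^2$ can be omitted in each of the following cases:
 \begin{enumerate}[(A)]
 \item $\Omega$ is a Lipschitz domain;
 \item $\sigma$ does not depend on $v$;
 \item $|\sigma(u,v)|\le C(1+|u|)\kappa(u,v)$ for all $u$, locally uniformly in $v$.
 \end{enumerate}
 In these cases, $T_{\max}<\infty$ implies $\limsup_{t\uparrow T_{\max}}\|U(t)\|_\infty=\infty$.
\end{enumerate}
\end{theorem}

Taking $a$ large and using Lemma~\ref{l-hold}, we obtain at once:

\begin{corollary}\label{c-sob}
Suppose that $W^{1,2}\hookrightarrow L^{r_0}$ for some $r_0>2$. Then there is a unique local solution for
all bounded $u_0,p_0,w_0$ and every H\"older continuous $v_0$.
\end{corollary}

\begin{rem}
The corollary applies, in every dimension, to Lipschitz domains, $W^{1,2}$-extension domains, John
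domains and domains with H\"older boundary, cf.\ \cite{Mazya}. Condition \eqref{e-iso} plays no role. The
initial values in \cite{HMR} are H\"older continuous, and the solutions constructed there belong to
$C(\overline J;W^{1,q})$ with $q>d$. They are solutions in our sense and hence coincide with ours.
Positivity for general $\kappa$ and $\sigma$ was left open in \cite[Rem.~4.4]{HMR}.
\end{rem}

The bounds on $a$ and $\theta$ in Theorem~\ref{t-exist} cannot be lowered.

\begin{theorem}\label{t-sharp}
For every $\gamma>2$ there is a bounded, simply connected domain $\Omega_\gamma\subset\R^2$ which
satisfies $(E_a)$ with $a=2-2/\gamma$ and has the following properties. Let $\kappa=k_v=k_p=k_w=1$.
\begin{enumerate}[i)]
\item Let $\gamma=4$, so that $a=3/2$. Let $\sigma=-1$ and $R=(0,pu^4,0,0)$. There are
 $u_0,p_0\in L^\infty$ such that no local solution with $v_0=w_0=0$ exists.
\item Let $\gamma<4$, so that $a<3/2$. Let $\sigma=-u$, and let $R$ be given by \eqref{e-orig} with $f=1$.
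 There is $u_0\in C(\overline{\Omega_\gamma})$ with $1\le u_0\le2$ such that no local solution with
 $v_0=p_0=w_0=0$ exists.
\item Let $\gamma>4$, so that Theorem~\ref{t-exist} applies. Then
 $\sup_{0<t\le1}\|t\Delta P_t\|_{L^\infty\to L^\infty}=\infty$; thus $P_t$ is not analytic on $L^1$. If
 $\sigma=-1$, $R=0$ and $0<\theta<1/(2a-1)$, there is $v_0\in\CC^\theta$ such that no local solution with
 $u_0=p_0=w_0=0$ exists.
\end{enumerate}
\end{theorem}

\subsection{The proof of uniqueness and positivity}\label{s-unique}
\begin{proof}[Proof of Theorem~\ref{t-unique}~i)]
Constants depend only on $M$, $T$, $|\Omega|$ and the coefficients. Fix $\eps\in\mathopen]0,1]$ and put
\[
 Z(t)=\|U_0-\tilde U_0\|_1+\int_0^t\|U-\tilde U\|_1\dd s,\qquad\Theta(t)=(\eps+Z(t))\log(\e/\eps).
\]

\emph{Step 1: a majorant for $v-\tilde v$.} Let $r=R_2(U)-R_2(\tilde U)$, and let $W_\pm\in\WW(J)$ solve
\[
 W_\pm'-k_v\Delta W_\pm=r_\pm,\qquad W_\pm(0)=\eps+(v_0-\tilde v_0)_\pm ,
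\]
where $r_\pm=\max\{\pm r,0\}$. Then $\eps\le W_\pm\le C$ and $v-\tilde v=W_+-W_-$. Put
\[
 W=W_++W_-,\qquad\Gamma=\frac{|\nabla W_+|^2}{W_+}+\frac{|\nabla W_-|^2}{W_-}.
\]
We have $\int W(t)\le C(\eps+Z(t))$ and
\begin{equation}\label{e-W}
 |v-\tilde v|\le W,\qquad|\nabla W|^2\le W\Gamma,\qquad|\nabla(v-\tilde v)|^2\le W\Gamma .
\end{equation}
The nonnegative quantity $\int W_\pm\log(W_\pm/\eps)$ is initially at most $C\Theta(0)$. Its derivative
is $-k_v\int|\nabla W_\pm|^2/W_\pm+\int r_\pm(1+\log(W_\pm/\eps))$. Therefore
\begin{equation}\label{e-Gamma}
 \int_0^t\!\!\int\Gamma\le C\Theta(t).
\end{equation}

\emph{Step 2: weighted energy estimates.} The equations for $\tilde v$, $\tilde u$ and $W$, Young's
inequality and \eqref{e-W} give
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int\tilde v^2W&\le-c\int W|\nabla\tilde v|^2+C\int(\Gamma+W+|r|),\\
 \frac{\mathrm d}{\mathrm dt}\int\tilde u^2W&\le-c\int W|\nabla\tilde u|^2+C\int(W|\nabla\tilde v|^2+\Gamma+W+|r|).
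\end{align*}
Integrating these in turn, we find
\begin{equation}\label{e-cacc}
 \int_0^t\!\!\int W\bigl(|\nabla\tilde u|^2+|\nabla\tilde v|^2\bigr)\le C\Theta(t).
\end{equation}

\emph{Step 3: the cell densities.} Let $h=u-\tilde u$, $\eta=\sqrt{h^2+W^2}$ and $\kappa=\kappa(u,v)$.
Then $h'=\dive(\kappa\nabla h+F)+R_1(U)-R_1(\tilde U)$, where
\[
 |F|\le C\eta\bigl(|\nabla\tilde u|+|\nabla\tilde v|\bigr)+C|\nabla(v-\tilde v)| .
\]
With $Y=W\nabla h-h\nabla W$ we have $\nabla(h/\eta)=WY/\eta^3$ and $\nabla(W/\eta)=-hY/\eta^3$. Hence
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int\eta
 &\le-\int\eta^{-3}\,Y\cdot\bigl(\kappa Y+(\kappa-k_v)h\nabla W+WF\bigr)+C\|U-\tilde U\|_1\\
 &\le C\int\eta^{-3}\bigl(h^2|\nabla W|^2+W^2|F|^2\bigr)+C\|U-\tilde U\|_1\\
 &\le C\int\bigl(\Gamma+W|\nabla\tilde u|^2+W|\nabla\tilde v|^2\bigr)+C\|U-\tilde U\|_1 .
\end{align*}
By \eqref{e-Gamma} and \eqref{e-cacc}, $\|h(t)\|_1\le\int\eta(t)\le C\Theta(t)$.

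\emph{Step 4: conclusion.} The differences of the other three components have $L^1$ norm at most $CZ(t)$,
because $P_t$ is contractive on $L^1$. Thus
\[
 Z'(t)=\|U(t)-\tilde U(t)\|_1\le C(\eps+Z(t))\log(\e/\eps)
\]
for every $t$ and every $\eps\in\mathopen]0,1]$. Let $Z_*=Z_*(M,T,|\Omega|)$ be an upper bound for $Z$.
Where $Z(t)>0$ we choose $\eps=Z(t)/Z_*$ and get $Z'\le CZ\log(\e Z_*/Z)$. So the derivative of
$\log\log(\e Z_*/Z)$ is at least $-C$ there, and
\[
 \frac{Z(t)}{\e Z_*}\le\Bigl(\frac{Z(0)}{\e Z_*}\Bigr)^{\exp(-CT)},
\]
also if $Z(0)=0$. Since $Z'\le C\sqrt Z$, the claim follows.
\end{proof}

Positivity will follow from uniqueness and the next result, which is also the first step towards
Theorem~\ref{t-exist}.

\begin{proposition}\label{p-box}
Let $\Omega$ be any bounded open set and $Q=\prod_{i=1}^4[\alpha_i^-,\alpha_i^+]$. Suppose that, for
$U\in Q$, we have $\pm R_i(U)\le0$ if $U_i=\alpha_i^\pm$, and $\sigma(u,v)=0$ if $u=\alpha_1^\pm$. If
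$U_0$ is measurable with values in $Q$, then for every $T$ there is a solution with values in $Q$.
\end{proposition}
\begin{proof}
Let $\pi$ be the nearest point projection onto $Q$. Let $\mathcal K\subset L^2(J\times\Omega)^4$ be the
closed convex set of $Q$-valued functions. For $V\in\mathcal K$, evaluate $\kappa,\sigma,R$ at $V$. By
Lions' theorem, applied first to $v,p,w$ and then to $u$, the resulting linear system has a unique
solution $U$ with $U(0)=U_0$ in $L^2(J;W^{1,2})^4\cap W^{1,2}(J;W^{-1,2}_\bullet)^4$. Its norm there is
bounded independently of $V$.

By the Aubin--Lions lemma these $U$ form a precompact set in $L^2(J\times B)^4$ for every ball
$B\Subset\Omega$. Since $|\Omega|<\infty$, the uniformly bounded functions $\pi(U)$ form a precompact
subset of $\mathcal K$. If $V_n\to V$ in $\mathcal K$, every weak limit point of the corresponding $U_n$
solves the linear system for $V$. So $V\mapsto\pi(U)$ is continuous, and Schauder's theorem gives $U$ with
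$V=\pi(U)$. Testing the $i$-th equation with $(U_i-\alpha_i^+)_+$ and with $(\alpha_i^--U_i)_+$ shows
that these functions vanish. Hence $U=\pi(U)$.
\end{proof}

For $M>0$ choose $\chi\in C_c^\infty(\iv{-M-1,M+1})$ with $0\le\chi\le1$ and $\chi=1$ on $[-M,M]$. The
\emph{truncated system} is \eqref{e-u}--\eqref{e-w} with the coefficients
\[
 \kappa_M=1+\chi(u)\chi(v)(\kappa-1),\qquad\sigma_M=\chi(u)\chi(v)\sigma,\qquad
 R_M=\chi(u)\chi(v)\chi(p)\chi(w)R .
\]
Here and below $\|U\|_\infty=\max_i\|U_i\|_\infty$. If $\|U_0\|_\infty\le M$, then
Proposition~\ref{p-box} with $Q=[-M-1,M+1]^4$ and Theorem~\ref{t-unique}~i) show that the truncated
system has a unique solution $U^M$, defined for all times.

\begin{proof}[Proof of Theorem~\ref{t-unique}~ii)]
A solution bounded by $M$ equals $U^M$. Under the present hypotheses, Proposition~\ref{p-box} applies to
the truncated system with $Q=[0,M+1]^4$ as well. By uniqueness, $U^M\ge0$.
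\end{proof}

\subsection{The proof of existence}\label{s-exist}
The core of the argument is a short-time maximum principle for a new unknown $y$, defined by
$u=H(y,v,\zeta)$. Here $\zeta$ is an auxiliary function of $x$, and $H\in C^2(\R^3)$ is such that
$H_y>0$ and $H(\cdot,\xi)$ maps $\R$ onto $\R$ for each $\xi=(\xi_1,\xi_2)=(v,\zeta)$. The flux in
\eqref{e-u} becomes
\[
 \kappa\nabla u+\sigma\nabla v=\kappa H_y\nabla y+\beta_1(y,\xi)\nabla v+\beta_2(y,\xi)\nabla\zeta,
\]
where $\beta_1=\kappa(H,v)H_v+\sigma(H,v)$ and $\beta_2=\kappa(H,v)H_\zeta$.

\begin{proposition}\label{p-max}
Let $\Omega$ satisfy $(E_a)$ with $a>3/2$. Let $U$ be a solution on $J$ with $v_0\in\CC^\theta$,
$\theta>1/(2a-1)$. Let $0\le t_0<T$, and let $\zeta\in W^{1,2}\cap L^\infty$ with
$\Delta\zeta\in L^\infty$. Suppose that for almost all $(t,x)\in\iv{t_0,T}\times\Omega$
\begin{equation}\label{e-mono}
 \sum_{i,j=1}^2\partial_{\xi_j}\beta_i\bigl(\eta,\xi(t,x)\bigr)z_iz_j\le0
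 \qquad\text{for all }\eta\in\R,\ z\in\R^2 .
\end{equation}
Then $\limsup_{t\downarrow t_0}\esup y(t)\le\esup y(t_0)$.
\end{proposition}

\begin{proof}
Let $q\ge2$ be a large parameter. No constant below depends on $q$ or $t$. The function $y$ is bounded,
and we put $\rho=\e^{qy}$.

\emph{Step 1: splitting $v$.} Let $\delta=q^{-5}$ and $r=R_2(U)$. Write $v=v^\flat+v^\sharp$ with
\[
 v^\flat(t)=P_{k_vt}v_0+\int_0^{(t-\delta)_+}\!P_{k_v(t-s)}r(s)\dd s,\qquad
 v^\sharp(t)=\int_{(t-\delta)_+}^tP_{k_v(t-s)}r(s)\dd s .
\]
Then $|v^\sharp|\le C\delta$. Moreover $v^\sharp\in\WW(J)$, and
$(\partial_t-k_v\Delta)v^\sharp=r(t)-1_{\{t>\delta\}}P_{k_v\delta}r(t-\delta)$ is bounded by $C$. For
almost all $t\in\iv{t_0,T}$ put
\[
 D=q^2\int\rho|\nabla y|^2,\qquad D^\sharp=\int\rho|\nabla v^\sharp|^2,\qquad
 L=\int\rho\bigl(1+|\Delta v^\flat|\bigr).
\]
The quantity $X$ of Lemma~\ref{l-ent} equals $1+D/(4\int\rho)$. With $\mu=\frac{1-\theta}{2a}$, the
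estimates \eqref{e-gauss} and \eqref{e-gausstheta} give
\begin{equation}\label{e-L}
 L\le C\bigl(X^{\frac1{2a}}\log q+t^{\theta-1}X^\mu\bigr)\int\rho .
\end{equation}
For the bounded functions $\varphi=v^\flat(t)$ and $\varphi=\zeta$ we have
\[
 \int\rho|\nabla\varphi|^2=-q\int\rho\varphi\nabla y\cdot\nabla\varphi-\int\rho\varphi\Delta\varphi
 \le\frac12\int\rho|\nabla\varphi|^2+C(D+L).
\]
It follows that
\begin{equation}\label{e-xi}
 \int\rho|\nabla\xi|^2\le C(D+L+D^\sharp).
\end{equation}

\emph{Step 2: an energy inequality.} Fix a number $y_*$ with $y\ge y_*+1$. Let $Y(\cdot,\xi)$ be the
inverse of $H(\cdot,\xi)$, and define
\[
 \Phi(u,\xi)=\int_{H(y_*,\xi)}^uq\e^{qY(s,\xi)}\dd s=\int_{y_*}^yq\e^{q\eta}H_y(\eta,\xi)\dd\eta,\qquad
 B_i=\int_{y_*}^yq^2\e^{q\eta}\beta_i(\eta,\xi)\dd\eta .
\]
As a function of $(u,\xi)$, $\Phi$ is of class $C^2$, with
\[
 \Phi_u=q\rho,\qquad
 \Phi_{\xi_i}=-\int_{y_*}^yq^2\e^{q\eta}H_{\xi_i}(\eta,\xi)\dd\eta-q\e^{qy_*}H_{\xi_i}(y_*,\xi).
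\]
Along the solution we have $c\rho\le\Phi\le C\rho$, and each $G\in\{\Phi,\Phi_u,\Phi_v,B_1,B_2\}$
satisfies
\begin{equation}\label{e-G}
 |G|\le Cq\rho,\qquad|\nabla G|\le Cq\rho\bigl(q|\nabla y|+|\nabla\xi|\bigr).
\end{equation}
Since $\nabla B_i=q^2\rho\beta_i\nabla y+\sum_j\partial_{\xi_j}B_i\nabla\xi_j$, hypothesis \eqref{e-mono}
gives
\[
 -\sum_iq^2\rho\beta_i\nabla y\cdot\nabla\xi_i\le-\sum_i\nabla B_i\cdot\nabla\xi_i .
\]
With $G=B_1+k_v\Phi_v$ we therefore obtain
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int\Phi&=\langle u',q\rho\rangle+\langle v',\Phi_v\rangle\\
 &\le-cD+Cq\int\rho+\int B_2\Delta\zeta+\int G\Delta v^\flat-\int\nabla G\cdot\nabla v^\sharp .
\end{align*}
By \eqref{e-xi} and \eqref{e-G}, the last term is at most $Cq(D+L+D^\sharp)^{1/2}(D^\sharp)^{1/2}$. Hence
\begin{equation}\label{e-Phi1}
 \frac{\mathrm d}{\mathrm dt}\int\Phi\le-cD+CqL+Cq^2D^\sharp .
\end{equation}
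To absorb $D^\sharp$ we use
\[
 \frac{\mathrm d}{\mathrm dt}\int\Phi\,(v^\sharp)^2=\langle u',\Phi_u(v^\sharp)^2\rangle
 +\langle v',\Phi_v(v^\sharp)^2\rangle+2\langle(v^\sharp)',\Phi v^\sharp\rangle .
\]
After inserting the three equations, one term is $-2k_v\int\Phi|\nabla v^\sharp|^2$. Every other term
contains an undifferentiated factor $v^\sharp$. By \eqref{e-G} it is thus bounded by
$Cq\delta\int\rho(1+q^2|\nabla y|^2+|\nabla\xi|^2+|\nabla v^\sharp|^2)$. So
\begin{equation}\label{e-Phi2}
 \frac{\mathrm d}{\mathrm dt}\int\Phi\,(v^\sharp)^2\le-cD^\sharp+Cq^{-4}(D+L+D^\sharp).
\end{equation}
Put $E_q=\int\Phi\,(1+q^3(v^\sharp)^2)$. Then $c\int\rho\le E_q\le C\int\rho$. For all sufficiently large
$q$, \eqref{e-Phi1} and \eqref{e-Phi2} give $E_q'\le-cD+CqL$. By \eqref{e-L} this implies
\begin{equation}\label{e-logE}
 (\log E_q)'\le-cX+Cq(\log q)X^{\frac1{2a}}+Cqt^{\theta-1}X^\mu .
\end{equation}

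\emph{Step 3: the exponents.} Put $t_q=q^{1-a}$ and $\nu=\frac{1-\theta}{1-\mu}$. By Young's inequality,
the right-hand side of \eqref{e-logE} is at most
\[
 -\frac c2X+C(q\log q)^{\frac{2a}{2a-1}}+Cq^{\frac{1+(a-1)(1-\theta)}{1-\mu}}(t/t_q)^{-\nu}.
\]
Now
\[
 \frac{2a}{2a-1}<a\iff a>\frac32,\qquad
 \frac{1+(a-1)(1-\theta)}{1-\mu}<a\iff\theta>\frac1{2a-1},
\]
and $\nu<1$ because $\theta>1/(2a+1)$. Hence there are $\alpha\in\iv{1,a}$ and $c_1,C_1>0$ with
\begin{equation}\label{e-ode}
 (\log E_q)'\le-c_1X+C_1q^\alpha+C_1q^\alpha\omega\Bigl(\frac{t-t_0}{t_q}\Bigr),
\end{equation}
where $\omega(s)=s^{-\nu}1_{\{s<1\}}$ is integrable on $\iv{0,\infty}$.

\emph{Step 4: iteration.} Let $\eps=1-\alpha/a\in\iv{0,1}$, so that $q^{\alpha-1}t_q\le q^{-\eps}$. Fix a
large $q_1$ and let $I=[t_0,t_0+t_{q_1}]$. Put
\[
 m_0=\esup y(t_0),\qquad e_q=\frac1q\log E_q,\qquad
 M_q=\max\Bigl\{m_0,\ \sup_{t\in I}\frac1q\log\int\e^{qy(t)}\Bigr\}.
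\]
Note that $|e_q-\frac1q\log\int\e^{qy}|\le C/q$, and so $e_q(t_0)\le m_0+C/q$. Integrating \eqref{e-ode}
with $q=q_1$ gives $M_{q_1}\le m_0+Cq_1^{-\eps}$.

Now let $q=2^jq_1$ with $j\ge1$. At times $t\in I$ at which $c_1X\le C_1q^\alpha$, estimate
\eqref{e-nash} gives
\begin{equation}\label{e-level}
 e_q(t)\le M_{q/2}+C_2q^{-\eps}.
\end{equation}
With $C_2$ large this also holds at $t=t_0$. Almost everywhere on an interval on which \eqref{e-level}
fails, \eqref{e-ode} gives $e_q'\le C_1q^{\alpha-1}\omega((t-t_0)/t_q)$. The integral of this bound is at
most $Cq^{-\eps}$. Consequently $M_q\le M_{q/2}+Cq^{-\eps}$. We sum over $j$ and let $j\to\infty$. This
yields $\esup y(t)\le m_0+Cq_1^{-\eps}$ for $t\in I$. As $q_1$ was arbitrarily large, the proof is
complete.
\end{proof}

Since $(-u,v,p,w)$ solves a system of the same form, the proposition gives lower bounds in the same way.
We next find a suitable $H$ for arbitrary $\kappa$ and $\sigma$.

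\begin{lemma}\label{l-barrier}
Let $\Omega$ and $v_0$ be as in Proposition~\ref{p-max}, and let $U=U^M$ solve the truncated system. Let
$t_0\ge0$ be such that $\|P_h\varphi-\varphi\|_\infty\to0$ as $h\to0$ for $\varphi=v(t_0)$ and for
$\varphi=v(t_0)^2$. Then $\limsup_{t\downarrow t_0}\|u(t)\|_\infty\le\|u(t_0)\|_\infty$.
\end{lemma}
\begin{proof}
We write $\kappa,\sigma$ for $\kappa_M,\sigma_M$. These have bounded derivatives, and $\inf\kappa>0$.
With constants $A,A'>0$ let
\[
 H(y,v,\zeta)=y+\psi(\zeta-v^2),\qquad\psi(s)=As-A's^2 .
\]
Then $\beta_1=\sigma-2v\kappa\psi'$ and $\beta_2=\kappa\psi'$. With $\tilde z=z_2-2vz_1$, the quadratic
form in \eqref{e-mono} is
\[
 (\sigma_v-2\kappa\psi')z_1^2+(\sigma_u+\kappa_v)\psi'z_1\tilde z+\bigl(\kappa_u(\psi')^2-2A'\kappa\bigr)\tilde z^2 .
\]
If $|\zeta-v^2|\le A/(4A')$, then $A/2\le\psi'\le2A$. We fix $A$ so large that the first coefficient is
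then at most $-1$, and afterwards $A'$ so large that the form is nonpositive.

Let $0<\eps\le A/(4A')$. Choose $\zeta=(v(t_0)^2)_h$ with $h$ so small that
$\|\zeta-v(t_0)^2\|_\infty\le\eps/2$. By Duhamel's formula, $\|v(t)-v(t_0)\|_\infty\to0$ as
$t\downarrow t_0$. So $|\zeta-v^2|\le\eps$ on some interval $[t_0,T]$. There \eqref{e-mono} holds and
$|u-y|\le2A\eps$. Proposition~\ref{p-max} gives
$\limsup_{t\downarrow t_0}\esup u(t)\le\esup u(t_0)+4A\eps$. Let $\eps\to0$, and argue in the same way
for $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-exist}]
We treat existence and continuation together. Either let $t_0=0$ and $M_0=\|U_0\|_\infty$, or suppose that
$t_0=T_{\max}<\infty$ and that $U$ is bounded by $M_0$ on $[0,t_0[$. We must find a solution beyond
$t_0$.

Let $M\ge M_0+1$, and write $(u,v,p,w)$ for $U^M$. By uniqueness $U^M=U$ before $t_0$, so
$\|U^M(t_0)\|_\infty\le M_0$. By Duhamel's formula, $v,p,w$ are bounded by $M_0+\frac12$ for a short time
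after $t_0$. It suffices to show, for a suitable $M$, that $\|u(t)\|_\infty\le M$ for a short time after
$t_0$. Indeed, the cut-off is then inactive.

In the situation of i), where $t_0=0$, this follows from Lemma~\ref{l-barrier}.

\emph{Case (A).} On a Lipschitz domain the Neumann heat kernel is H\"older continuous \cite{ER}, so
$P_tL^\infty\subset C(\overline\Omega)$ for $t>0$. As $h\to0$, the function $v(t_0)$ is the uniform limit
of $P_hv_0$ if $t_0=0$, and of $P_{k_vh}v(t_0-h)$ if $t_0>0$. Hence $v(t_0)\in C(\overline\Omega)$, and
Lemmas~\ref{l-hold} and~\ref{l-barrier} apply.

\emph{Case (B).} Take $H=y$ and $\zeta=0$ in Proposition~\ref{p-max}. Then $\beta_2=0$, and
$\partial_v\beta_1=\partial_v\sigma_M=0$ for $|v|<M$, so \eqref{e-mono} holds.

\emph{Case (C).} Let $H^\infty(y,\cdot)$ solve the ordinary differential equation
$\partial_vH=-(\sigma/\kappa)(H,v)$ with $H(y,0)=y$. Define $H^M$ in the same way with
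$\sigma_M/\kappa_M$. Both flows are global and of class $C^2$, and they are increasing diffeomorphisms of
$\R$ in the variable $y$. Choose $N>1$ with $\pm H^\infty(\pm(N-1),v)\ge M_0$ for $|v|\le M_0$. Then
choose $M\ge M_0+1$ with $|H^\infty|\le M$ on the rectangle $|y|\le N$, $|v|\le M_0+1$. On this rectangle
$H^M=H^\infty$. Apply Proposition~\ref{p-max} to $U^M$ with $H=H^M$ and $\zeta=0$, so that
$\beta_1=\beta_2=0$. Since $|y(t_0)|\le N-1$, we get $|y|\le N$, and hence $|u|\le M$, for a short time
after $t_0$.
\end{proof}

\subsection{The proof of optimality}\label{s-sharp}
Fix $\gamma>2$. For $j\ge0$ put $\ell_j=2^j$, $b_j=\ell_j^{\gamma-1}$ and $I_j=\iv{\ell_j,2\ell_j}$. Let
$m$ be the continuous function on $[1,\infty[$ with $m(1)=1$ and $m'=-b_jm$ on $I_j$. For $s\ge2$,
$-m'/m$ is comparable to $s^{\gamma-1}$ and $-\log m$ is comparable to $s^\gamma$.

Let $\mathbf c(s)$ be the arclength parametrisation of the spiral with polar equation $r=1+1/\varphi$,
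$\varphi\ge1$, and let $\mathbf n(s)$ be its unit normal. The curvature and its derivative are bounded.
The gap between successive turns is of order $s^{-2}$, which is much larger than $m(s)$. So for large
$s_0$, the pair $(s,n)$ is a system of coordinates on the bounded, simply connected domain
\[
 \Omega_\gamma=\{\mathbf c(s)+n\,\mathbf n(s)\colon s>s_0,\ 0<n<m(s)\}.
\]
In these coordinates
\[
 \mathrm dx=\JJ\dd s\dd n,\qquad|\nabla f|^2=\JJ^{-2}f_s^2+f_n^2,\qquad\JJ=1+nk(s)\in[\tfrac12,2],
\]
with $k$ and $k'$ bounded. Let $\Sigma_j$ be the part of $\Omega_\gamma$ on which $s\in I_j$.

\begin{lemma}
The domain $\Omega_\gamma$ satisfies $(E_a)$ with $a=2-2/\gamma$.
\end{lemma}
\begin{proof}
Let $\|f\|_{W^{1,2}}\le1$, and put $F(s,y)=f(s,m(s)y)$ on the half-strip
$\Pi=\iv{s_0,\infty}\times\iv{0,1}$. Since $m$ and $m'$ are bounded,
$\int_\Pi(F^2+|\nabla F|^2)m\le C$. As $s_0$ is large, Young's inequality gives
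\[
 \partial_s\bigl(s^{\gamma-1}mF^2\bigr)\le-cs^{2\gamma-2}mF^2+CmF_s^2 .
\]
Integrate over $\iv{s_1,s_2}\times\iv{0,1}$, drop the nonnegative boundary term at $s_2$, let
$s_2\to\infty$, and average over $s_1\in\iv{s_0,s_0+1}$. This gives
$\int_\Pi s^{2\gamma-2}F^2m\le C$. Consequently $F\sqrt m$ is bounded in
$W^{1,2}(\Pi)\hookrightarrow L^4(\Pi)$. In terms of $f$,
\[
 \int s^{2\gamma-2}f^2+\int mf^4\le C .
\]
Where $|f|\le1/m$ we have $\log^a(\e+|f|)\le Cs^{\gamma a}=Cs^{2\gamma-2}$. Elsewhere
$f^2\log^a(\e+|f|)\le C|f|^3\le Cmf^4$.
\end{proof}

We observe solutions on $\Sigma_j$ in the moving frame
\begin{equation}\label{e-frame}
 \tau=\lambda_j^2t,\qquad z=\lambda_j\bigl(s-\tfrac54\ell_j-b_jt\bigr),
\end{equation}
where for the moment $\gamma\le4$ and $\lambda_j=b_j^{1/3}$. Then
$s=\frac54\ell_j+z/\lambda_j+\lambda_j\tau$. Put $\tau_0=\frac12$ if $\gamma=4$, in which case
$\lambda_j=\ell_j$. Put $\tau_0=\infty$ if $\gamma<4$, in which case $\lambda_j/\ell_j\to0$. For large
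$j$, any given compact subset of $[0,\tau_0[\times\R$ corresponds to points with $t<T$ and $s\in I_j$.
We denote the heat kernel on $\R$ by $G_\tau$.

\begin{lemma}\label{l-limit}
Let $2<\gamma\le4$, $\kappa=k_v=k_p=k_w=1$, $\sigma=-S(u)$ and $R_1=0$. For infinitely many $j$ let $U^j$
be a solution on $J\times\Omega_\gamma$ with $v^j_0=w^j_0=0$, bounded uniformly in $j$. Suppose that on
$\Sigma_j$ the initial values $u^j_0,p^j_0$ are functions of $z$ alone, and that these converge locally
uniformly on $\R$ to $\hat u_0,\hat p_0$. Then there are a bounded function $\hat u$ and a function
$\hat v$ on $[0,\tau_0[\times\R$ with
\begin{equation}\label{e-limit}
\begin{aligned}
 \hat u(\tau)&=G_\tau*\hat u_0+\int_0^\tau G_{\tau-\tau'}*\bigl(S(\hat u)\hat v_z\bigr)(\tau')\dd\tau',\\
 \hat v(\tau)&=\int_0^\tau G_{\tau-\tau'}*R_2\bigl(\hat u(\tau'),0,G_{\tau'}*\hat p_0,0\bigr)\dd\tau' .
\end{aligned}
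\end{equation}
\end{lemma}
\begin{proof}
We drop the index $j$ from $U,b,\ell,\lambda$.

\emph{Step 1: the energy on $\Sigma_j$.} Let $\chi=\min\{1,(s-\ell+1)_+\}$. Test the equations for
$v,p,w$ with $\chi^2v,\chi^2p,\chi^2w$, and then \eqref{e-u} with $\chi^2u$. This gives
\begin{equation}\label{e-tiny}
 \int_J\int_{\Sigma_j}(1+|\nabla U|^2)\le C\,|\{s>\ell-1\}|=O(\ell^{-N})\qquad\text{for every }N.
\end{equation}
Put $\eps(t,s)=\int_0^{m(s)}(1+|\nabla U|)\dd n$. Then
$\eps^2\le\eps^2/m\le2\int_0^m(1+|\nabla U|^2)\dd n$. So the norms of $\eps$ in $L^2(J\times I_j)$ and of
$\eps^2/m$ in $L^1(J\times I_j)$ are $O(\ell^{-N})$ for every $N$.

\emph{Step 2: averaging.} Let $\bar f(s)=m^{-1}\int_0^mf\JJ\dd n$. If $f'=\dive F+r$, then the test
functions $\varphi(t,s)/m(s)$ show that
\[
 \partial_t\bar f=(\partial_s-b)\overline{F\cdot\nabla s}+\bar r\qquad\text{on }J\times I_j .
\]
For a component $f$ of $U$ we have, with all integrands evaluated at $(s,my)$,
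\[
 \overline{\nabla f\cdot\nabla s}=\int_0^1f_s\JJ^{-1}\dd y,\qquad
 \partial_s\bar f=\int_0^1\bigl((f\JJ)_s-bmy\,(f\JJ)_n\bigr)\dd y .
\]
Since $|\JJ-1|+|\JJ_s|\le Cm$, these two expressions differ by at most $Cb\eps$. Moreover
$|f-\bar f|\le C\eps$ and $\overline{|\nabla v|}\le C\eps/m$. Hence
\[
 \bigl|\overline{R(U)}-R(\bar U)\bigr|\le C\eps,\qquad
 \bigl|\overline{S(u)\nabla v\cdot\nabla s}-S(\bar u)\partial_s\bar v\bigr|\le C(b\eps+\eps^2/m).
\]
Pass to the variables \eqref{e-frame}, put $V=\lambda^2\bar v$, and use $b=\lambda^3$ in the equation for
$\bar u$. We obtain
\begin{align}
 (\partial_\tau-\partial_z^2)\bar p&=\lambda^{-2}R_3(\bar U)+\mathcal E_p,\label{e-pbar}\\
 (\partial_\tau-\partial_z^2)V&=R_2(\bar U)+\mathcal E_v,\label{e-V}\\
 (\partial_\tau-\partial_z^2)\bar u&=(1-\lambda^{-2}\partial_z)\bigl(S(\bar u)V_z\bigr)+\mathcal E_u .\label{e-ubar}
\end{align}
Each error has the form $e_1+\partial_ze_2$. By Step~1, $e_1,e_2\to0$ in
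$L^2_{\rm loc}([0,\tau_0[\times\R)$ for $\mathcal E_p$ and $\mathcal E_v$, and in $L^1_{\rm loc}$ for
$\mathcal E_u$.

\emph{Step 3: the limit.} We have $|v|+|w|\le Ct$. So $|V|\le C\tau$, and $\bar v,\bar w\to0$ locally
uniformly. The local energy estimate for \eqref{e-V} shows that $V_z$ is bounded in $L^2_{\rm loc}$.

Let $\varphi\in C_c^\infty(\R)$, $\tau_1<\tau_0$ and $f\in\{u,p\}$. Then
$(\partial_\tau-\partial_z^2)(\varphi\bar f)=F_1+\partial_zF_2$, with $F_1,F_2$ bounded in
$L^1(\iv{0,\tau_1}\times\R)$. The kernels $G$ and $\partial_zG$ belong to this $L^1$ space. By the
Kolmogorov--Riesz theorem, convolution with a fixed integrable kernel maps bounded subsets of $L^1$ to
precompact subsets of $L^1_{\rm loc}$. So Duhamel's formula shows that $\bar u\to\hat u$ and
$\bar p\to\hat p$ boundedly and almost everywhere along a subsequence. We may also assume
$V\rightharpoonup\hat v$ and $V_z\rightharpoonup\hat v_z$ in $L^2_{\rm loc}$.

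We can now pass to the limit in \eqref{e-pbar}--\eqref{e-ubar}, including the initial values. Bounded
solutions of the heat equation are unique. This gives first $\hat p=G_\tau*\hat p_0$ and the formula for
$\hat v$. The latter shows that $\hat v_z$ is bounded on bounded time intervals, and the formula for
$\hat u$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}~i)]
On each $\Sigma_j$ let $u_0=A\cos z$ and $p_0=\sin z$, with a constant $A>0$. Suppose that a local
solution exists. Lemma~\ref{l-limit} yields a bounded mild solution on $[0,\frac12[\times\R$ of
\[
 \hat u_\tau=\hat u_{zz}+\hat v_z,\qquad\hat v_\tau=\hat v_{zz}+\e^{-\tau}\hat u^4\sin z,\qquad
 \hat u(0)=A\cos z,\quad\hat v(0)=0 .
\]
Such solutions are unique by Gronwall's lemma, since $\|\partial_zG_\tau\|_{L^1(\R)}\le\tau^{-1/2}$.
Hence $\hat u$ and $\hat v$ are $2\pi$-periodic in $z$. Following Kaplan's method \cite{Kaplan}, put
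$F(\tau)=\e^\tau\int_0^{2\pi}\hat u\cos z\dd z$. Then
\[
 F'=\e^\tau\int_0^{2\pi}\hat v\sin z\dd z,\qquad F''=\int_0^{2\pi}\hat u^4\sin^2z\dd z\ge cF^4
\]
with an absolute constant $c$. The last step is H\"older's inequality, as $|\sin z|^{-2/3}$ is integrable
over a period. Since $F(0)=\pi A$ and $F'(0)=0$, the function $F$ is strictly increasing and
$(F')^2\ge\frac{2c}5(F^5-F(0)^5)$. So $F$ blows up before the time $CA^{-3/2}$. For large $A$ this is a
contradiction.
\end{proof}

Part ii) rests on the fact that a front cannot stay bounded in the limit system.

\begin{lemma}\label{l-front}
Let $\tau_0=\infty$, $S(u)=u$, $R_2(u,0,0,0)=u$, $\hat p_0=0$ and $\hat u_0=1+\eta\min\{1,z_+\}$ with
$\eta>0$. Then \eqref{e-limit} has no solution with bounded $\hat u$.
\end{lemma}
\begin{proof}
Suppose that $\hat u$ is bounded. We first show that the front spreads at most at linear speed. Fix
$z_0\in\R$ and put $\|f\|_*=\sup_z\e^{-|z-z_0|}|f(z)|$. Let
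$N(\tau)=\|\hat u(\tau)-\hat u_0(z_0)\|_*+\|\hat v_z(\tau)\|_*$, a locally bounded function. We have
$\|\hat u_0-\hat u_0(z_0)\|_*\le C\e^{-|z_0|}$ and
$\hat v_z(\tau)=\int_0^\tau\partial_zG_{\tau-\tau'}*(\hat u(\tau')-\hat u_0(z_0))\dd\tau'$. Therefore
\[
 N(\tau)\le C\e^{\tau-|z_0|}+C\int_0^\tau(\tau-\tau')^{-1/2}\e^{2(\tau-\tau')}N(\tau')\dd\tau',
\]
and so $N(\tau)\le C\e^{C\tau-|z_0|}$. As $z_0$ was arbitrary,
\[
 |\hat u(\tau,z)-\hat u_0(z)|+|\hat v_z(\tau,z)|\le C\e^{C\tau-|z|}.
\]
Together with the boundedness of $\hat u$, this gives
\begin{equation}\label{e-linear}
 \int_\R|\hat u(\tau)-\hat u_0|\dd z\le C(1+\tau).
\end{equation}
It also gives $\hat v(\tau,\pm\infty)=\tau\hat u_0(\pm\infty)$, that is,
$\int_\R\hat v_z(\tau)\dd z=\eta\tau$.

On the other hand, $\hat u$ solves the heat equation with the potential $\hat v_z$, which is bounded on
bounded time intervals. By the Feynman--Kac formula and Jensen's inequality, $\hat u>0$ and
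\[
 \log\hat u(\tau)\ge G_\tau*\log\hat u_0+\int_0^\tau G_{\tau-\tau'}*\hat v_z(\tau')\dd\tau' .
\]
Since $G_\tau$ is even, $\int_\R(G_\tau*\log\hat u_0-\log\hat u_0)\dd z=0$. Since $\hat u_0\ge1$, we
conclude that
\[
 \int_\R|\hat u(\tau)-\hat u_0|\dd z\ge\int_\R\log\frac{\hat u(\tau)}{\hat u_0}\dd z\ge\frac{\eta\tau^2}2 .
\]
This contradicts \eqref{e-linear} for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}~ii)]
Let $\phi_j=\min\{1,\lambda_j(s-\frac54\ell_j)_+,(2\ell_j-s)_+\}$. This is a continuous function of $s$
which vanishes outside $I_j$. Fix $i\in\mathbb N$. By Lemmas~\ref{l-limit} and~\ref{l-front}, for all
sufficiently large $j$ there is no solution on $\iv{0,1/i}$ which is bounded by $i$, has
$v_0=p_0=w_0=0$, and has $u_0=1+\phi_j/i$ on $\Sigma_j$. Choose such indices $j(1)<j(2)<\dots$ and put
\[
 u_0=1+\sum_{i\ge1}\frac{\phi_{j(i)}}i .
\]
The summands are uniformly continuous on $\Omega_\gamma$ and have disjoint supports. So
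$u_0\in C(\overline{\Omega_\gamma})$ and $1\le u_0\le2$. A local solution would contradict the choice of
$j(i)$ for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-sharp}~iii)]
We now use the frame \eqref{e-frame} with $\lambda=(b/\ell)^{1/2}$, again dropping the index $j$. Then
$s=\frac54\ell+z/\lambda+\ell\tau$, so we can take $\tau_0=\frac12$. Let
$f=\sin(\lambda(s-\frac54\ell))$ and $p=P_tf$. The derivation of \eqref{e-pbar} and the passage to the
limit in it used neither $\gamma\le4$ nor $b=\lambda^3$. Thus $\bar p\to\e^{-\tau}\sin z$ in
$L^1_{\rm loc}$ as $j\to\infty$.

Increasing $t$ by $h=\pi/(\lambda b)$ at fixed $s$ changes $z$ by $-\pi$ and $\tau$ by $o(1)$. Since
$2\e^{-1/4}>1$, for large $j$ there is $t\in[\frac18\lambda^{-2},\frac14\lambda^{-2}]$ with
$\|P_{t+h}f-P_tf\|_\infty\ge1$. Hence
\[
 \|f_h\|_\infty\le1,\qquad\|t\Delta P_tf_h\|_\infty\ge t/h\ge c\,\ell^{\gamma/2},
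\]
which proves the first claim. Since $\|P_{t'}f_h-f_h\|_\infty\le2\min\{1,t'/h\}$ for all $t'>0$, we also
have
\[
 \|f_h\|_{\CC^\theta}\le Ch^{-\theta}\le C\ell^{\theta(3\gamma-4)/2}.
\]
This is $o(\ell^{\gamma/2})$ for $\theta<\gamma/(3\gamma-4)=1/(2a-1)$. So the lower semicontinuous
seminorm $\sup_{0<t\le1}\|t\Delta P_tv_0\|_\infty$ is unbounded on the unit ball of $\CC^\theta$. By
Baire's theorem it is infinite for some $v_0\in\CC^\theta$. As $\|\Delta P_tv_0\|_\infty$ is
nonincreasing in $t$, the function $t\Delta P_tv_0$ is then unbounded on every interval $\iv{0,T}$. But a
solution of the linear system in question must have $v=P_tv_0$ and $u=-t\Delta P_tv_0$.
\end{proof}

\section{Concluding remarks}\label{s-conc}
\begin{enumerate}[i)]
\item \emph{Two equations.} Theorems~\ref{t-unique} and~\ref{t-exist} contain the classical two-equation
 model. The proof of Theorem~\ref{t-sharp}~ii) uses only $R_1=0$ and $R_2(u,0,0,0)=u$. It therefore also
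 applies to $u'=\Delta u-\dive(u\nabla v)$, $v'=\Delta v-v+u$.
\item \emph{Volume filling.} Suppose that $R_1=0$, $\sigma(0,v)=\sigma(1,v)=0$ and $0\le u_0\le1$. Apply
 Proposition~\ref{p-box} to the truncated system with $Q=[0,1]\times[-M-1,M+1]^3$ and
 $M>\max\{1,\|U_0\|_\infty\}$. It follows that such models are locally well-posed on \emph{every} bounded
 open set, for all bounded $v_0,p_0,w_0$.
\item \emph{Regularity of solutions.} In our generality we do not claim that $u$ lies in the maximal
 regularity spaces of \cite{HMR}; it does so locally in time under the hypotheses made there, by
 uniqueness. Nor do we reproduce the statement in \cite[Thm.~4.3]{HMR} that $(v,p,w)$ stays bounded on the
 maximal interval. For general $R$ this holds only for the cut-off system used there, as $R_2=v^2$ with
 constant $v_0>0$ shows.
\item \emph{What remains open.} The counterexample at $a=3/2$ uses a reaction term other than
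 \eqref{e-orig}. We do not know whether the particular model \eqref{e-orig} with $\kappa=1$, $\sigma=-u$
 can fail at this one exponent. We have also not decided whether the condition on $v_0^2$ in
 Theorem~\ref{t-exist} is needed outside the cases (A)--(C).
\end{enumerate}

\end{document}
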